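\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Gutzmer formulas for Calogero--Moser systems]
{Gutzmer formulas for Calogero--Moser systems with arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain Gutzmer formulas for the trigonometric Calogero--Moser systems of
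types $A$ and $BC$ and for the hyperbolic system of type $A$, in every rank and
for all positive couplings. These formulas state that the joint eigenfunctions
remain orthogonal with respect to explicit positive measures on complex
configurations. The measures are eigenvalue distributions of non-normal
matrices, weighted by a power of the Krylov determinant, and the norms change by
an explicit determinantal factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gutzmer's formula says that the mean of $|\sum a_jz^j|^2$ over the circle
$|z|=e^y$ equals $\sum|a_j|^2e^{2jy}$. Lassalle \cite{Las78} generalised it to
compact symmetric spaces and Faraut \cite{Far02} to noncompact ones, with the
circles replaced by orbits of the isometry group in a complexification. These
results are basic tools in the study of Hilbert spaces of holomorphic functions
on such complexifications; see e.g.~\cite{KOS05}.

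Radial analysis on a symmetric space is the spectral theory of a quantum
Calogero--Moser system at special couplings, and Heckman--Opdam theory
\cite{HS94,Opd95} extends it to arbitrary couplings. The corresponding problem
for Gutzmer's formula is to find measures $\mu_y$ on complex configurations such
that
\begin{enumerate}
\item $\mu_y$ is positive and supported in a tube of width $O(|y|)$ around the
real configurations, and $\mu_0$ is the usual orthogonality measure;
\item the joint eigenfunctions are orthogonal with respect to each $\mu_y$;
\item the dependence of their norms on $y$ is explicit.
\end{enumerate}
For general couplings there is no isometry group whose orbits could carry such
measures. In this paper we solve the problem for the trigonometric systems of
types $A$ and $BC$ and for the hyperbolic system of type $A$.

Our measures are built from the Krylov determinant and its Gaussian moments,
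\begin{equation}
\label{wk}
K(X,v)\equiv\det(v,Xv,\ldots,X^{n-1}v),\qquad
w_k(X)\equiv\Gamma(k)^{-n}\,\bE\,|K(X,v)|^{2k-2}.
\end{equation}
Here $X$ is a complex $n\times n$ matrix, $k>0$ is the coupling and $v\in\bC^n$
has density $\pi^{-n}e^{-|v|^2}$. We identify vectors with diagonal matrices,
write $f(X)$ for the value of a symmetric function $f$ at the eigenvalues of
$X$, and put $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $d_N=(N-1,\ldots,1,0)$. The
norms will be expressed through the Harish-Chandra--Itzykson--Zuber integral
\begin{equation}
\label{HCIZ}
H_N(\ell,t)\equiv\int_{U(N)}e^{\tr(\ell utu^*)}du
=\Delta(d_N)\frac{\det(e^{\ell_it_j})}{\Delta(\ell)\Delta(t)}
\end{equation}
and the function
$$
\Psi_N(\ell,t)\equiv H_N(\ell,t)\Delta(t)/\Delta(e^t).
$$
Haar measures on compact groups have mass one.

The two trigonometric systems are described by the following data, in which
$l_i=\lambda_i+k(n-i)$.

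\smallskip
\emph{Type $A$.} Let $N=n$, let $\cR$ be the algebra of symmetric Laurent
polynomials in $n$ variables, and let $\lambda$ run over the nonincreasing
sequences in $\bZ^n$. For $g\in GL_N(\bC)$, put
$$
X(g)=g,\qquad W(g)=w_k(g),\qquad \ell(\lambda)=(l_1,\ldots,l_n).
$$
The inner product is
$$
\langle f,h\rangle=\frac1{n!}\int_{U(1)^n}f\bar h\,|\Delta(x)|^{2k}dx.
$$

\emph{Type $BC$.} Let $N=2n$ and $\alpha,\beta>-1$, let $\cR$ be the algebra of
symmetric polynomials in $n$ variables, and let $\lambda$ run over the
partitions with at most $n$ parts. Writing $g_{ij}$ for the $n\times n$ blocks
of $g\in GL_N(\bC)$, put
\begin{gather*}
X(g)=g_{11}(g^{-1})_{11},\qquad
W(g)=|\det g_{11}|^{2\alpha}|\det g_{21}|^{2\beta}w_k(X(g)),\\
\ell(\lambda)=(l_1+\alpha+\beta+n,\ldots,l_n+\alpha+\beta+n,\;
n-1-l_n,\ldots,n-1-l_1).
\end{gather*}
With $c_n^{-1}=\int_{[0,1]^n}\Delta^2dx$, the inner product is
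$$
\langle f,h\rangle=c_n\int_{[0,1]^n}f\bar h\,|\Delta(x)|^{2k}
\prod_{i=1}^nx_i^\alpha(1-x_i)^\beta dx.
$$

In both cases $P_\lambda\in\cR$ denotes the monic orthogonal polynomial, that
is, the Jack polynomial with parameter $1/k$ or the $BC_n$ Jacobi polynomial.

\begin{theorem}
\label{Thm:Trig}
Let $k>0$ and, in type $BC$, $\alpha,\beta>-1$. For $y\in\bR^N$, define a
positive measure $\mu_y$ on $\bC^n/S_n$ by
$$
\int\varphi\,d\mu_y\equiv
\int_{U(N)^2}\varphi\big(X(ue^yu')\big)\,W(ue^yu')\,du\,du'.
$$
Then $\mu_y$ is finite, $\mu_0$ is the measure defining
$\langle\cdot,\cdot\rangle$, and
\begin{equation}
\label{Gutz}
\int P_\lambda\overline{P_\nu}\,d\mu_y
=\delta_{\lambda\nu}\,\langle P_\lambda,P_\lambda\rangle\,
\Psi_N(\ell(\lambda),2y).
\end{equation}
In type $A$, the vector $(\log|x_i|)_i$ lies in the convex hull of $S_ny$ on the
support of $\mu_y$. In type $BC$, the support lies in the product of ellipses
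$$
|x_i|+|x_i-1|\le\cosh\big(\max_jy_j-\min_jy_j\big),\qquad i=1,\ldots,n.
$$
\end{theorem}

Integration over $y$ produces Bergman spaces in which the $P_\lambda$ are
orthogonal. We record one example. For $k=1/2,1,2$, its norms are those of the
weighted Bergman spaces on symmetric domains of tube type \cite{FK94}, with
parameter $s+1+k(n-1)$.

\begin{corollary}
\label{Cor:Berg}
Let $k>0$ and $s>n-1$. For Jack polynomials indexed by partitions,
$$
\int_{\|Z\|<1}P_\lambda(Z)\overline{P_\nu(Z)}\,w_k(Z)\det(1-Z^*Z)^{s-n}dZ
=C\,\delta_{\lambda\nu}\langle P_\lambda,P_\lambda\rangle
\prod_{i=1}^n\frac{\Gamma(l_i+1)}{\Gamma(l_i+s+1)},
$$
where $C>0$ depends only on $n$ and $s$.
\end{corollary}

For the hyperbolic system of type $A$, we put
$$
\sigma(x)\equiv\prod_{i<j}2\sinh\frac{x_i-x_j}2,\qquad
(f,h)_k\equiv\frac1{n!}\int_{\bR^n}f\bar h\,|\sigma|^{2k}dx.
$$
We write $f\mapsto\hat f$ for the hypergeometric Fourier transform and $\nu_k$
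for its Plancherel measure; see Section~\ref{Sec:Eig}. Fix $c\in(0,\pi/2)$ and
let $T_b=\{x\in\bC^n:|\im x_j|<b\text{ for all }j\}$. Let $\cA_c$ be the algebra
of symmetric holomorphic functions on $T_c$ such that
$$
\|f\|_{b,R}\equiv\sup_{x\in T_b}e^{R|\re x|}|f(x)|<\infty
\qquad\text{for all }b<c,\ R>0.
$$
It contains the symmetric polynomials times $\exp(-\sum x_j^2)$, so it is dense
in the Hilbert space of the system. If $y\in(-c,c)^n$ and $g\in GL_n(\bC)$, the
numerical range of $ge^{\ii y}g^*$ lies in the sector $|\arg z|\le\max|y_j|$.
The logarithms of its eigenvalues therefore form a point of $T_c/S_n$. Finally,
we put
$$
\tilde w_k(Z)\equiv|\det Z|^{-(k-1)(n-1)}w_k(Z)
$$
and normalise Haar measure on $GL_n(\bC)$ by $\int|f(\log gg^*)|^2dg=(f,f)_1$.

\begin{theorem}
\label{Thm:Hyp}
Let $k>0$, $f\in\cA_c$ and $y\in(-c,c)^n$. Then
\begin{multline}
\label{GutzHyp}
\int_{GL_n(\bC)}\big|f\big(\log(ge^{\ii y}g^*)\big)\big|^2\,
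\tilde w_k(ge^{\ii y}g^*)\,dg\\
=\prod_{i<j}\frac{y_i-y_j}{\sin(y_i-y_j)}
\int_{\bR^n}|\hat f(\xi)|^2H_n(\xi,-2y)\,d\nu_k(\xi),
\end{multline}
and both sides are finite.
\end{theorem}

At integer couplings, the $P_\lambda$ become matrix coefficients of $GL_N(\bC)$
after multiplication by a fixed vector-valued function. This is due to Etingof,
Frenkel and Kirillov \cite{EK94,EFK95} in type $A$ and to Oblomkov \cite{Obl04}
in type $BC$. At real couplings the function in question is multivalued away
from the real configurations, but its squared modulus is still a positive
weight. We prove Thm.~\ref{Thm:Trig} by continuing Schur's orthogonality
relations in the couplings, using Carlson's theorem as R\"osler \cite{Ros10} did
for product formulas.

For Thm.~\ref{Thm:Hyp}, we show that the orbital integral intertwines the
quantum integrals at coupling $k$ with free operators in $y$, and we identify it
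by a uniqueness argument. The scheme of proving a kernel identity at large
coupling, continuing it in the coupling and invoking uniqueness of regular
solutions is used by Halln\"as \cite{Hal23} for a $Q$-operator.

Several special cases and related results are known. For $k=1$ in type $A$, our
theorems are the formulas of Lassalle and Faraut applied to radial functions,
and $\mu_y$ is the eigenvalue law studied by Kieburg and K\"osters \cite{KK16}.
Integer powers of $K$ are the ground states of the quantum Hall matrix model
\cite{Pol01,HV01}, whose Gaussian inner product was related to Jack polynomials
by Karabali and Sakita \cite{KS02}. Xiao, Chen and Ryu \cite{XCR26} expressed
the eigenvalue densities of Gaussian non-Hermitian matrices through Calogero
wave functions with $k=1/2,1,2$. In one variable, Akemann, Nagao, Parra and
Vernizzi \cite{ANPV21} proved orthogonality on ellipses for Gegenbauer
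polynomials and for Jacobi polynomials with one parameter equal to $\pm1/2$. For
arbitrary couplings, \'Olafsson and Schlichtkrull \cite{OS07} and Remling and
R\"osler \cite{RR11} described Segal--Bargmann spaces by other means. We know of
no earlier solution of (1)--(3) in arbitrary rank for a continuum of couplings.

Our results have two limitations. First, we do not treat the exceptional root
systems or the hyperbolic $BC_n$ system. Second, our norm factors are spherical
functions of a general linear group for every $k$. For $k=1/2$ and $k=2$, the
formulas thus differ from those supplied by the real and quaternionic symmetric
spaces. We leave open whether positive measures always exist whose norm factor
is the hypergeometric function of coupling $k$ itself.

Section~\ref{Sec:Eig} relates the joint eigenfunctions to the Krylov
determinant. Thm.~\ref{Thm:Trig} and Cor.~\ref{Cor:Berg} are proved in
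Section~\ref{Sec:Trig}, and Thm.~\ref{Thm:Hyp} in Section~\ref{Sec:Hyp}.

\section{Joint eigenfunctions and Krylov determinants}
\label{Sec:Eig}

We first collect the facts that we need from Heckman--Opdam theory
\cite{HS94,BO93,Opd95}. Write $\nu\le\lambda$ if
$\nu_1+\cdots+\nu_j\le\lambda_1+\cdots+\lambda_j$ for all $j$, with equality
required for $j=n$ in type $A$. In terms of the elementary symmetric
polynomials, let
$$
e^{(\lambda)}\equiv e_1^{\lambda_1-\lambda_2}\cdots
e_{n-1}^{\lambda_{n-1}-\lambda_n}e_n^{\lambda_n}.
$$
Then $P_\lambda$ is the unique element of
$e^{(\lambda)}+\operatorname{span}\{e^{(\nu)}:\nu<\lambda\}$ orthogonal to this
span. Its coefficients are real analytic functions of the couplings in our
range, and they are known to be rational functions.

In type $A$, each symmetric polynomial $p$ gives a quantum integral $L_p$. It is
a differential operator in $x$ that depends polynomially on $k$ and satisfies
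\begin{equation}
\label{Lp}
L_pP_\lambda(e^x)=p(\lambda+k\rho)P_\lambda(e^x),\qquad
\rho\equiv d_n-\tfrac{n-1}2(1,\ldots,1).
\end{equation}
For $k=1$ it equals $\sigma^{-1}p(\partial_x)\sigma$, and for $p=\sum\xi_j^2$ it
is
\begin{equation}
\label{L}
L\equiv\sum_j\partial_j^2
+k\sum_{i<j}\coth\frac{x_i-x_j}2\,(\partial_i-\partial_j)+k^2|\rho|^2.
\end{equation}
On symmetric functions, $L_p$ is a polynomial in the Cherednik operators. These
are built from derivatives and from the divided differences
$(1-e^{x_j-x_i})^{-1}(1-s_{ij})$, so $L_p$ preserves $\cA_c$ by Cauchy's
estimates.

Let $F_\xi$ be the symmetric analytic solution of $L_pF_\xi=p(\ii\xi)F_\xi$ with
$F_\xi(0)=1$, and put $\hat f(\xi)=(f,F_\xi)_k$. Opdam's Plancherel theorem,
together with the Fourier transform in the centre of mass, gives
\begin{equation}
\label{Planch}
(L_pf,h)_k=\int_{\bR^n}p(\ii\xi)\hat f\,\overline{\hat h}\,d\nu_k,\qquad
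d\nu_k=C_k\prod_{i\neq j}
\frac{\Gamma(k+\ii\xi_i-\ii\xi_j)}{\Gamma(\ii\xi_i-\ii\xi_j)}\,d\xi,
\end{equation}
for symmetric $f,h\in C_0^\infty(\bR^n)$ and a constant $C_k>0$. A cutoff
argument extends this to $\cA_c$.

We turn to the weight \eqref{wk}. From the definition,
\begin{equation}
\label{Kcov}
K(hXh^{-1},hv)=\det h\cdot K(X,v),\qquad
K(\diag x,v)=\pm\Delta(x)\,v_1\cdots v_n.
\end{equation}

\begin{lemma}
\label{Lem:w}
Let $X$ have distinct eigenvalues $x_1,\ldots,x_n$. If $X$ is normal, then
$w_k(X)=|\Delta(x)|^{2k-2}$. If $0<k\le1$, then $w_k(X)\le|\Delta(x)|^{2k-2}$
whether or not $X$ is normal.
\end{lemma}

\begin{proof}
By \eqref{Kcov}, $w_k$ is invariant under unitary conjugation. The first claim
follows from $\bE|v_i|^{2k-2}=\Gamma(k)$.

For the second, we may assume that $X=S^{-1}\diag(x)S$ with $S$ upper
unitriangular. Then $|K(X,v)|=|\Delta(x)|\prod_i|(Sv)_i|$, where $(Sv)_i-v_i$
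depends only on $v_{i+1},\ldots,v_n$. For $k\le1$ and $a\in\bC$, the
rearrangement inequality gives $\bE|v_i+a|^{2k-2}\le\Gamma(k)$. It remains to
integrate over $v_1,\ldots,v_n$ in this order.
\end{proof}

In both types, it follows that
\begin{equation}
\label{mu0}
\langle f,h\rangle=\int_{U(N)}f(X(u))\overline{h(X(u))}\,W(u)\,du.
\end{equation}
In type $A$ this is Weyl's integration formula. In type $BC$, the eigenvalues of
$X(u)=u_{11}u_{11}^*$ have the Jacobi density $c_n\Delta(x)^2$ on $[0,1]^n$,
while $|\det u_{11}|^2=\prod x_i$ and $|\det u_{21}|^2=\prod(1-x_i)$.

Let $M_\Lambda$ be the space of matrix coefficients of the irreducible rational
representation of $GL_N(\bC)$ with highest weight $\Lambda$. The next result is
essentially contained in \cite{EK94,EFK95,Obl04}. We include a proof of the
explicit form that we need.

\begin{proposition}
\label{Prop:Coeff}
Let $k-1$, $\alpha$ and $\beta$ be nonnegative integers. Put
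$$
\Omega(g,v)\equiv
\begin{cases}
K(g,v)^{k-1}&\text{in type }A,\\
K(X(g),v)^{k-1}(\det g_{11})^\alpha(\det g_{21})^\beta&\text{in type }BC,
\end{cases}
$$
and $\Lambda(\lambda)\equiv\ell(\lambda)-d_N$. Then, for each $v$, the function
$g\mapsto\Omega(g,v)P_\lambda(X(g))$ belongs to $M_{\Lambda(\lambda)}$.
\end{proposition}

\begin{proof}
In type $A$, let $GL_n$ act by $(g,v)\mapsto(hgh^{-1},hv)$. In type $BC$, let
$GL_n^4$ act by
$$
(g,v)\mapsto\big(\diag(h_1,h_2)\,g\,\diag(h_3,h_4)^{-1},\,h_1v\big).
$$
The action conjugates $X(g)$ and multiplies $\Omega$ by a character. Let $\cV$
be the space of regular functions on $GL_N\times\bC^n$ that transform by this
character.

We claim that $\cV=\Omega\cdot\cR$. Let $C_q$ be the companion matrix of a monic
polynomial $q$ of degree $n$, with $q(0)\ne0$ in type $A$. With
$v_0=(1,0,\ldots,0)^T$, we have $K(C_q,v_0)=1$. Put
$$
g_q=C_q\quad\text{in type }A,\qquad
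g_q=\begin{pmatrix}1&C_q-1\\1&C_q\end{pmatrix}\quad\text{in type }BC.
$$
Then $X(g_q)=C_q$ and $\Omega(g_q,v_0)=1$, and in type $BC$ also $\det g_q=1$. A
generic pair $(g,v)$ lies in the orbit of some $(g_q,v_0)$. In type $A$, one
passes to the basis $v,gv,\ldots,g^{n-1}v$. In type $BC$, one first arranges
$g_{11}=g_{21}=g_{22}-g_{12}=1$ and then conjugates all four blocks
simultaneously. Hence each $F\in\cV$ equals $\Omega f(X)$, where $f\in\cR$ is
the function $q\mapsto F(g_q,v_0)$. This proves the claim, and the functions
$B_\lambda\equiv\Omega\,e^{(\lambda)}(X)$ form a basis of $\cV$.

Next we locate $B_\lambda$ in the Peter--Weyl decomposition with respect to $g$.
The entries of $\wedge^jX$ lie in $\bigoplus_{\Lambda\le\gamma_j}M_\Lambda$,
where $\gamma_j=(1^j,0^{n-j})$ in type $A$ and
$\gamma_j=(1^j,0^{2n-2j},(-1)^j)$ in type $BC$. Since
$$
v\wedge Xv\wedge\cdots\wedge X^jv
=v\wedge(\wedge^jX)(v\wedge\cdots\wedge X^{j-1}v),
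$$
the function $K$ is multilinear in $\wedge^1X,\ldots,\wedge^{n-1}X$. Also
$e_j(X)=\tr\wedge^jX$, and $\det g_{11},\det g_{21}\in M_{(1^n,0^n)}$. Adding up
highest weights, we obtain
$$
B_\lambda\in\bigoplus_{\Lambda\le\Lambda(\lambda)}M_\Lambda.
$$

The component $B_\lambda^{\mathrm{top}}$ in $M_{\Lambda(\lambda)}$ is nonzero.
To see this, take $a_1>\cdots>a_n>0$ and $v=(1,\ldots,1)^T$. In type $A$, put
$g_t=e^{ta}$ and $\tilde a=a$. In type $BC$, put
$$
g_t=\begin{pmatrix}\cosh ta&\sinh ta\\ \sinh ta&\cosh ta\end{pmatrix},\qquad
\tilde a=(a_1,\ldots,a_n,-a_n,\ldots,-a_1),
$$
so that $X(g_t)=\cosh^2ta$. By \eqref{Kcov}, $|B_\lambda(g_t,v)|$ has exact
order $e^{t(\Lambda(\lambda),\tilde a)}$ as $t\to\infty$. An element of
$M_\Lambda$ is $O(e^{t(\Lambda,\tilde a)})$ along $g_t$, which is of smaller
order when $\Lambda<\Lambda(\lambda)$.

The Peter--Weyl projections commute with the group action, so
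$B_\lambda^{\mathrm{top}}\in\cV$. Write
$B_\lambda^{\mathrm{top}}=\sum c_\nu B_\nu$. Note that
$\Lambda(\nu)\le\Lambda(\nu')$ if and only if $\nu\le\nu'$. If $\nu$ is maximal
with $c_\nu\ne0$, the sum thus has a nonzero component in $M_{\Lambda(\nu)}$,
which forces $\nu=\lambda$. Consequently $B_\lambda^{\mathrm{top}}$ is a nonzero
multiple of $\Omega f_\lambda(X)$, where $f_\lambda$ equals $e^{(\lambda)}$ plus
lower terms. Finally, $\bE|\Omega|^2=\Gamma(k)^nW$. By \eqref{mu0} and Schur
orthogonality the $f_\lambda$ are pairwise orthogonal, and hence
$f_\lambda=P_\lambda$.
\end{proof}

For the hyperbolic system we need a local version that holds for all $k$. Let
$D_p$ be the bi-invariant holomorphic differential operator on $GL_n(\bC)$ that
acts on $M_\Lambda$ by the scalar $p(\Lambda+\rho)$.

\begin{lemma}
\label{Lem:Rad}
Work near an invertible matrix $Z$ with distinct eigenvalues and $K(Z,v)\ne0$,
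and choose a branch of
$$
\Omega_k(Z,v)\equiv\big(K(Z,v)(\det Z)^{-(n-1)/2}\big)^{k-1}.
$$
For every $k\in\bC$ and every local holomorphic function $f$,
$$
D_p\big(\Omega_k\,f(\log Z)\big)=\Omega_k\,(L_pf)(\log Z).
$$
\end{lemma}

\begin{proof}
If $k$ is an odd positive integer, then
$\Omega_kP_\lambda\in M_{\lambda+(k-1)\rho}$ by Prop.~\ref{Prop:Coeff}. In view
of \eqref{Lp}, the identity then holds for $f=P_\lambda(e^x)$. It involves only
a finite jet of $f$, and symmetric Laurent polynomials realise every such jet at
a point with distinct coordinates. So it holds for all $f$. After division by
$\Omega_k$, both sides are polynomials in $k$, and the lemma follows.
\end{proof}

\section{Trigonometric systems}
\label{Sec:Trig}

We use two classical facts. The first is a weak form of Carlson's theorem: a
bounded holomorphic function on $\re\theta>0$ that vanishes at the positive
integers is zero. The second is Landau's theorem \cite[Ch.~II, \S5]{Wid41}: if
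$\int e^{st}dm(t)$ is the Laplace transform of a positive measure and converges
on an open interval, then it cannot be continued analytically to a finite
endpoint of its maximal interval of convergence.

In type $BC$, we put
$$
\theta=(k-1,\alpha,\beta),\qquad
\phi(g,v)=\big(K(X(g),v),\det g_{11},\det g_{21}\big).
$$
In type $A$, we keep only the first components. With $dv$ the uniform
probability measure on the unit sphere $S\subset\bC^n$, let
\begin{equation}
\label{G}
G^{\lambda\nu}_y(\theta)\equiv\int_{U(N)^2\times S}
P_\lambda(X(g))\,P_\nu\big(\overline{X(g)}\big)
\prod_j|\phi_j(g,v)|^{2\theta_j}\,du\,du'\,dv,\quad g=ue^yu'.
\end{equation}
Since $K$ has degree $n$ in $v$, for real couplings we have
\begin{equation}
\label{Gmu}
G_y^{\lambda\nu}(\theta)=\frac{\Gamma(n)\Gamma(k)^n}{\Gamma(nk)}
\int P_\lambda\overline{P_\nu}\,d\mu_y.
\end{equation}
The set $U(N)e^yU(N)$ is Zariski dense in $GL_N(\bC)$, so the $\phi_j$ vanish
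only on a null set. By \eqref{mu0}, the measure $\mu_0$ is as stated in
Thm.~\ref{Thm:Trig}, and \eqref{Gutz} is equivalent to
\begin{equation}
\label{Gid}
G_y^{\lambda\nu}(\theta)
=\delta_{\lambda\nu}\Psi_N(\ell(\lambda),2y)\,G_0^{\lambda\lambda}(\theta).
\end{equation}

\begin{lemma}
\label{Lem:Pos}
The identity \eqref{Gid} holds when all $\theta_j>0$.
\end{lemma}

\begin{proof}
Suppose first that the $\theta_j$ are integers. Let $\pi$ be an irreducible
rational representation, unitary on $U(N)$, and let $F=\tr(A\pi(\cdot))$. Schur
orthogonality in $u$ and then in $u'$ gives
$$
\int_{U(N)^2}|F(ue^yu')|^2du\,du'
=\frac{\tr(AA^*)}{\dim\pi}\cdot\frac{\tr\pi(e^{2y})}{\dim\pi},
$$
and matrix coefficients of inequivalent representations are orthogonal for this
integral. By Weyl's character formula, the last factor is
$\Psi_N(\Lambda+d_N,2y)$, where $\Lambda$ is the highest weight of $\pi$. Now
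\eqref{Gid} follows from Prop.~\ref{Prop:Coeff} by integration over $v$.

Next, let $q(\theta)$ be a polynomial that clears all denominators in
\eqref{Gid} arising from the coefficients of $P_\lambda$ and $P_\nu$. Let
$E(\theta)$ be $q(\theta)$ times the difference of the two sides. The $\phi_j$
are bounded on the domain of integration. Moreover, $\ell(\lambda)$ is a real
affine function of $\theta$, and
$|\Psi_N(\ell,2y)|\le Ce^{C|\re\ell|}$ by \eqref{HCIZ}. Therefore $E$ is
holomorphic for $\re\theta_j>0$, and
$$
E(\theta)\prod_j(1+\theta_j)^{-C}e^{-C\theta_j}
$$
is bounded there if $C$ is large. Applying Carlson's theorem in one variable at
a time, we get $E=0$. This proves \eqref{Gid} where $q\neq0$, and by continuity
for all positive $\theta_j$.
\end{proof}

When some $\theta_j$ is negative, the integrand in \eqref{G} can be unbounded,
so convergence has to be proved. Fix $\theta^0$ with all $\theta_j^0>-1$, and
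put $\theta(s)=\theta^0+s(1,\ldots,1)$. The function
$s\mapsto G_y^{00}(\theta(s))$ is the Laplace transform of a positive measure.
For $s>1$, it converges and equals
$$
\Psi_N(\ell(0),2y)\,\frac{\Gamma(n)\Gamma(k)^n}{\Gamma(nk)}\,\langle1,1\rangle,
$$
evaluated at the couplings $\theta(s)$. The function $\Psi_N$ is entire in
$\ell$, and the integral $\langle1,1\rangle$ is holomorphic for $\re k>0$ and
$\re\alpha,\re\beta>-1$. The displayed expression is thus holomorphic for
$\re s>-\epsilon$, for some $\epsilon>0$. By Landau's theorem,
$G_y^{00}(\theta(s))$ converges for $s>-\epsilon$. In particular, $\mu_y$ is
finite.

Elements of $\cR$ are bounded on the domain of integration. So both sides of
\eqref{Gid} are real analytic in $s>-\epsilon$ for all $\lambda$ and $\nu$. They
agree for $s>1$ by Lemma~\ref{Lem:Pos}, hence also at $s=0$. This proves
\eqref{Gutz}.

In type $A$, the statement on the support is Weyl's majorisation of eigenvalues
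by singular values. In type $BC$, let $g=ue^yu'$ and
$r=\max_jy_j-\min_jy_j$. With the block matrix $\varepsilon=\diag(1,-1)$, put
$M=\varepsilon g\varepsilon g^{-1}$. Then $\|M^{\pm1}\|\le e^r$, and $M+M^{-1}$
is block diagonal with upper block $4X(g)-2$. Every eigenvalue $x$ of $X(g)$
therefore satisfies $4x-2=t+t^{-1}$ with $e^{-r}\le|t|\le e^r$, which gives
$$
|x|+|x-1|=\tfrac12\big(|t|+|t|^{-1}\big)\le\cosh r.
$$
Thm.~\ref{Thm:Trig} is now proved.

\begin{proof}[Proof of Cor.~\ref{Cor:Berg}]
Write $Z=ue^yu'$ and $t=e^{2y}$. Then $dZ$ is a constant multiple of
$\Delta(t)^2dt\,du\,du'$. By \eqref{Gutz}, it suffices to evaluate
$$
\frac1{\Delta(l)}\int_{[0,1]^n}\det(t_j^{l_i})\,\Delta(t)
\prod_j(1-t_j)^{s-n}dt
=\frac{n!}{\Delta(l)}
\det\left(\frac{\Gamma(l_i+1)\Gamma(s-n+j)}{\Gamma(l_i+s-n+j+1)}\right),
$$
where we used $\Delta(t)=\det((1-t_i)^{j-1})$ and Andr\'eief's identity. The
$(i,j)$ entry is $\Gamma(l_i+1)/\Gamma(l_i+s+1)$ times a polynomial in $l_i$ of
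degree $n-j$ with leading coefficient $\Gamma(s-n+j)$. The determinant of these
polynomials is a positive constant times $\Delta(l)$.
\end{proof}

\section{Hyperbolic system}
\label{Sec:Hyp}

Let $Q=(-c,c)^n$ and $\Xi=\{ge^{\ii y}g^*:g\in GL_n(\bC),\ y\in Q\}$. The set
$\Xi$ is open, since it consists of the matrices $A+\ii B$ with $A,B$ Hermitian
and $\pm B<(\tan c)A$. For $f,h\in\cA_c$ and $Z\in\Xi$, we define
\begin{equation}
\label{I}
I_{f,h}(Z)\equiv\Gamma(k)^{-n}\,\bE\int_{GL_n(\bC)}
(f\bar h)\big(\log(gZg^*)\big)\,
\left|\frac{K(gZg^*,v)^2}{\det(gZg^*)^{n-1}}\right|^{k-1}dg.
\end{equation}
Since $GL_n(\bC)$ is unimodular, $I_{f,h}(gZg^*)=I_{f,h}(Z)$. We abbreviate
$I_{f,h}(e^{\ii y})$ to $I_{f,h}(y)$. Then $I_{f,f}(y)$ is the left-hand side of
\eqref{GutzHyp}, and Lemma~\ref{Lem:w} gives
\begin{equation}
\label{I0}
I_{f,h}(0)=(f,h)_k.
\end{equation}
We first prove the theorem for $k\ge1$. The case $k=1$ will then provide the
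estimate needed for $0<k<1$.

Suppose that $Z$ ranges over a compact subset of $\Xi$, and let $e^{x_j}$ be the
eigenvalues of $gZg^*$. The Hermitian parts of $Z$ and $Z^{-1}$ are uniformly
positive, so
\begin{equation}
\label{gBd}
\|g\|^2+\|g^{-1}\|^2
\le C\re\tr\big(gZg^*+(gZg^*)^{-1}\big)\le C'e^{|\re x|}.
\end{equation}
Hence $f(\log(gZg^*))$ decays faster than any power of $\|g\|+\|g^{-1}\|$. By
Cauchy's estimates, so do its derivatives in $Z$. For $\re k\ge1$, the last
factor in \eqref{I} is polynomially bounded in $\|g\|$, $\|g^{-1}\|$ and $|v|$.
The Haar volume of $\{\|g\|+\|g^{-1}\|\le t\}$ grows polynomially in $t$. For
each $b<c$, there are therefore constants $R$ and $C$, locally uniform in $k$,
such that
\begin{equation}
\label{IBd}
|I_{f,h}(y)|\le C\|f\|_{b,R}\|h\|_{b,R},\qquad y\in(-b,b)^n.
\end{equation}
By dominated convergence, $I_{f,h}(y)$ is continuous in $(y,k)$ for $\re k\ge1$
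and holomorphic in $k$ for $\re k>1$.

We can now establish the kernel identities. Put
$$
s(y)\equiv\prod_{i<j}\sin(y_i-y_j),\qquad J_{f,h}(y)\equiv s(y)I_{f,h}(y).
$$

\begin{lemma}
\label{Lem:Ker}
For $k\ge1$ and every symmetric polynomial $p$,
\begin{equation}
\label{Ker}
p\big(\partial_y/2\ii\big)J_{f,h}=J_{L_pf,h}
\end{equation}
in the sense of distributions on $Q$.
\end{lemma}

\begin{proof}
When paired with a test function, both sides are holomorphic for $\re k>1$ and
continuous at $k=1$. We may thus assume that $k$ is real and $2k-2>r$, where $r$
is the order of $D_p$. Then $|K|^{2k-2}$ is of class $C^r$, and its derivatives
of order at most $r$ vanish on the set $K=0$. By the estimates above,
$I_{f,h}\in C^r(\Xi)$ and we may differentiate \eqref{I} under the integral
sign.

Let $D_p$ act on $C^r$ functions through the Wirtinger derivatives
$\partial/\partial Z_{ij}$. It commutes with $Z\mapsto gZg^*$ and with
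multiplication by antiholomorphic functions. Away from $K=0$, the integrand is
locally the product of $\Omega_kf$ and $\overline{\Omega_kh}$, evaluated at
$gZg^*$. Lemma~\ref{Lem:Rad}, which extends by continuity to matrices with
repeated eigenvalues, yields
\begin{equation}
\label{DpI}
D_pI_{f,h}=I_{L_pf,h}.
\end{equation}

It remains to compute $D_p$ on a function $\vartheta$ of $y$ alone, near a point
with distinct $y_j$. If $Z=ge^{\ii y}g^*$, then
$$
(Z^*)^{-1}Z=(g^*)^{-1}e^{2\ii y}g^*.
$$
Suppose that $\vartheta$ is a polynomial. Then
$\vartheta(y)=\Theta((Z^*)^{-1}Z)$, where $\Theta$ is the local holomorphic
function of the eigenvalues given by $\Theta(e^x)=\vartheta(x/2\ii)$. The matrix
$Z^*$ is antiholomorphic in $Z$ and $D_p$ is left invariant. Using
Lemma~\ref{Lem:Rad} with $k=1$, we get
$$
D_p\vartheta=(D_p\Theta)\big((Z^*)^{-1}Z\big)
=s^{-1}p(\partial_y/2\ii)(s\vartheta).
$$
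The two outer expressions depend only on the $r$-jet of $\vartheta$, so they
agree for all $\vartheta\in C^r$. Taking $\vartheta=I_{f,h}$ and using
\eqref{DpI}, we obtain \eqref{Ker} for distinct $y_j$, and by continuity on all
of $Q$.
\end{proof}

\begin{lemma}
\label{Lem:An}
For $k\ge1$, the function $J_{f,h}$ is real analytic on $Q$.
\end{lemma}

\begin{proof}
For $0<\epsilon<b<c$, the operator \eqref{L} satisfies
\begin{equation}
\label{LBd}
\|Lf\|_{b-\epsilon,R}\le C\epsilon^{-2}\|f\|_{b,R},
\end{equation}
with $C$ independent of $b$ and $\epsilon$. Indeed, $\coth((x_i-x_j)/2)$ is
bounded on the part of $T_c$ where $|x_i-x_j|\ge1$, so Cauchy's estimates apply
directly there. Where $|x_i-x_j|<1$, we use that $(\partial_i-\partial_j)f$
vanishes on $x_i=x_j$. Its quotient by $x_i-x_j$ is therefore an average of
second derivatives of $f$ over the segment from $x$ to $(x+s_{ij}x)/2$. This
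segment lies in $T_{b-\epsilon}$ and has length less than one, so \eqref{LBd}
follows.

Fix $b<b'<c$ and apply \eqref{LBd} $j$ times with $\epsilon=(b'-b)/j$. This
gives $\|L^jf\|_{b,R}\le C^{j+1}(2j)!$ with a new constant $C$. By \eqref{Ker},
$(\sum_i\partial_{y_i}^2)^jJ_{f,h}=(-4)^jJ_{L^jf,h}$. Hence $J_{f,h}$ is smooth
by elliptic regularity, and \eqref{IBd} shows that
$$
\sup_{(-b,b)^n}\Big|\Big(\sum_i\partial_{y_i}^2\Big)^jJ_{f,h}\Big|
\le C^{j+1}(2j)!,\qquad j\ge0.
$$
By the theorem on elliptic iterates \cite{KN62}, a smooth function satisfying
these bounds is real analytic.
\end{proof}

Since $J_{f,h}$ is antisymmetric, the quotient
$\tilde J_{f,h}\equiv J_{f,h}/\Delta$ is real analytic as well. By \eqref{I0},
it has the value $(f,h)_k$ at the origin. With
$a_n=\Delta(\partial)\Delta>0$, we infer from \eqref{Ker} and \eqref{Planch}
that
\begin{equation}
\label{Taylor}
\big(\Delta(\partial_y)\,p(\partial_y/2\ii)J_{f,f}\big)(0)
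=a_n(L_pf,f)_k=a_n\int p(\ii\xi)|\hat f|^2d\nu_k.
\end{equation}
Every antisymmetric polynomial is $\Delta$ times a symmetric one, so the numbers
on the left determine the Taylor series of an antisymmetric function. On the
other hand, \eqref{HCIZ} shows that $\Delta(y)H_n(\xi,-2y)$ is an eigenfunction
of $p(\partial_y/2\ii)$ with eigenvalue $p(\ii\xi)$, and that $H_n(\xi,0)=1$.
The measure $|\hat f|^2d\nu_k$ has moments of all orders by \eqref{Planch}. It
follows from \eqref{Taylor} that the Taylor series of $\tilde J_{f,f}$ at the
origin is obtained by integrating that of $H_n(\xi,-2y)$ term by term against
this measure.

Now fix $y\in Q$. Let $m$ be the image of $|\hat f(\xi)|^2d\nu_k(\xi)\,du$ under
the map $(\xi,u)\mapsto-2\tr(\xi uyu^*)$. This is a finite positive measure on
$\bR$. The function $\tau\mapsto\tilde J_{f,f}(\tau y)$ is real analytic near
$[-1,1]$, and we have just shown that its derivatives at zero are the moments of
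$m$. Its Taylor series has a positive radius of convergence, so
$\int\cosh(\tau t)\,dm(t)$ is finite for small $|\tau|$. For such $\tau$, we
thus have
$$
\tilde J_{f,f}(\tau y)=\int_\bR e^{\tau t}dm(t)
=\int_{\bR^n}|\hat f(\xi)|^2H_n(\xi,-2\tau y)\,d\nu_k(\xi).
$$
By Landau's theorem, the integral converges and the identity persists for all
$\tau\in[-1,1]$. Setting $\tau=1$ gives \eqref{GutzHyp} for $k\ge1$.

It remains to treat $0<k<1$. The assumption $k\ge1$ entered only through the
bound \eqref{IBd}, continuity in $y$ and holomorphy in $k$. The following lemma
therefore extends Lemmas~\ref{Lem:Ker} and~\ref{Lem:An}, and the argument after
them, to all $k>0$. It thereby completes the proof of Thm.~\ref{Thm:Hyp}.

\begin{lemma}
For $\re k>0$, the integral $I_{f,h}(y)$ converges absolutely and satisfies
\eqref{IBd} locally uniformly in $k$. It is continuous in $y$ and holomorphic in
$k$.
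\end{lemma}

\begin{proof}
Let $\omega_y$ be the image of $dg$ in $T_c/S_n$ under the map that sends $g$ to
the logarithms of the eigenvalues of $ge^{\ii y}g^*$. Let $m_y$ be the law of
the diagonal of $uyu^*$, so that
$H_n(\xi,-2y)=\int e^{-2(\xi,\eta)}dm_y(\eta)$. For $k=1$, the function
$\Delta\hat f$ is a constant multiple of the Fourier transform of $\sigma f$.
The case $k=1$ of \eqref{GutzHyp}, polarisation and the Euclidean Plancherel
theorem thus give
\begin{equation}
\label{k1}
\int\varphi\,d\omega_y=\frac{\Delta(y)}{n!\,s(y)}
\iint(\varphi|\sigma|^2)(t+\ii\eta)\,dt\,dm_y(\eta)
\end{equation}
for $\varphi=f\bar h$ with $f,h\in\cA_c$.

Both measures in \eqref{k1} are supported in $\overline{T_b}/S_n$ when
$y\in(-b,b)^n$, and both become finite after multiplication by
$|\exp(-\sum x_j^2)|^2$. The functions $f\bar h$ span a self-adjoint subalgebra
of $C_0(\overline{T_b}/S_n)$ that separates points and has no common zero. By
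the Stone--Weierstrass theorem, \eqref{k1} is an equality of measures.

In particular, the eigenvalues are distinct almost everywhere. For $0<k\le1$,
Lemma~\ref{Lem:w} gives $\tilde w_k\le|\sigma(x)|^{2k-2}$. Hence, for $R$ large
and $y\in(-b,b)^n$,
\begin{equation}
\label{small}
\int e^{-R|\re x|}\tilde w_k(ge^{\ii y}g^*)\,dg
\le C\iint e^{-R|t|}|\sigma(t+\ii\eta)|^{2k}dt\,dm_y(\eta)\le C'.
\end{equation}
The modulus of the integrand in \eqref{I} depends only on $\re k$ and is convex
in it. Together with the estimates for $k\geq1$, this proves absolute
convergence, the bound \eqref{IBd} and holomorphy for $\re k>0$.

For continuity, choose $R_0$ such that $(\|g\|+\|g^{-1}\|)^{-R_0}dg$ is finite.
Write \eqref{I} as an integral against the product of this measure and the law
of $v$. By \eqref{gBd}, and by \eqref{small} with a slightly smaller coupling,
the new integrands are bounded in $L^{1+\epsilon}$ for some $\epsilon>0$,
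uniformly in $y\in(-b,b)^n$. They converge almost everywhere as $y\to y^0$,
because $K(ge^{\ii y^0}g^*,v)\ne0$ for almost all $(g,v)$. Vitali's convergence
theorem now gives continuity at $y^0$.
\end{proof}

\end{document}
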